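\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\FT}{\mathcal F}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\nK}[1]{\lVert #1\rVert_K}
\newcommand{\nA}[1]{\lVert #1\rVert_{\A}}

\begin{document}

\title{Efficient nonparametric inference for compound Poisson processes observed at arbitrary times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A compound Poisson process with unknown drift, intensity and jump distribution is observed on a deterministic grid whose gaps may be unequal and may, along parts of the grid, tend to zero or to infinity. We determine the local asymptotic minimax bound for estimating the L\'evy and jump distribution functions in the uniform norm. We construct estimators that attain it and satisfy a joint functional central limit theorem with the corresponding covariance. The result covers the intensity and the mass function, the drift is recovered exactly, and no condition is placed on the jump distribution. The parametric rate in the time horizon is attainable if and only if a non-vanishing proportion of the time is spent in gaps of bounded length. An optimally weighted average of the estimators designed for equal gaps can be inefficient by an arbitrarily large factor.
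\end{abstract}

\section{Introduction}

Consider the process
\[
X_t=\gamma t+V_1+\dots+V_{K_t},\qquad t\ge0,
\]
where $\gamma\in\R$, $K$ is a Poisson process of intensity $\lambda>0$, and the jumps $V_j$ are independent of each other and of $K$, with a common distribution function $F$ that is continuous at the origin. Its L\'evy measure $\nu$ has distribution function $N=\lambda F$. We observe $X$ at times $0=t_0<t_1<\dots<t_n=T_n$ and wish to estimate $\gamma$, $\lambda$, $N$ and $F$.

When all the gaps $\Delta_i=t_i-t_{i-1}$ equal a fixed $\Delta$, Coca \cite{C18} proved an analogue of Donsker's theorem. His spectral estimators converge jointly at rate $\sqrt n$, those of $N$ and $F$ in $\ell^\infty(\R)$, and their limit attains the information bound of Trabs \cite{T15}. He assumes that the atoms of $\nu$ lie on a known lattice, that the rest of $\nu$ is absolutely continuous with a logarithmic modulus of continuity, and that $\nu$ has a logarithmic or polynomial moment. Records of claims, arrivals or stored quantities are often not equispaced: readings are missed, the frequency changes, or inspections take place at random times.

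We extend this theorem, including efficiency, to arbitrary observation times. Let $\Pi_n$ be the law of the length of the gap that contains a uniformly chosen point of $[0,T_n]$, where $T_n\to\infty$. Passing to a subsequence, we may suppose that $\Pi_n$ converges vaguely to a measure $\Pi$ on $[0,\infty)$. If $\Pi\neq0$, our estimators satisfy
\[
\sqrt{T_n}\,(\widehat N_n-N)\to^{\mathcal L}\mathbb B^N\quad\text{and}\quad
\sqrt{T_n}\,(\widehat F_n-F)\to^{\mathcal L}\mathbb G^F\quad\text{in }\ell^\infty(\R)
\]
for every $\gamma$ and $\nu$, and no estimator has smaller local minimax risk. If $\Pi=0$, this rate cannot be achieved. The variance of the limit for a functional $\int f\,d\nu$ is
\[
\sup_\rho\Big\{2\rho(f)-\int J_t(\rho)\,\Pi(dt)\Big\},
\]
where $tJ_t(\rho)$ is the Fisher information in the direction $\rho$ carried by an increment of length $t$. This formula contains the covariance in \cite{C18} and the covariance for continuous observation as special cases.

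Unequal gaps change the nature of the problem. With one gap length, $\nu$ is a function of one distribution, and the linearisation of that function is the efficient influence function. With several lengths, $\nu$ is overidentified, and the best way of combining them depends on $\nu$ and on the direction $\rho$. For example, let $X$ be a Poisson process observed at the points of an independent Poisson process of rate one. In the nonparametric model, the efficient variance for $\lambda$ is $\lambda+\lambda^2/2$. Every scalar weighting of the influence functions for equal gaps has variance greater than $\lambda^3/3$.

The construction has two steps. We first solve approximately a measure-valued estimating equation. Its analysis rests on a stability inequality in the Kolmogorov norm, which also removes the conditions on $\nu$. We then regress this estimator on statistics that compare different gap lengths. For the lower bound we perturb $\nu$ in such a way that every direction of finite information becomes admissible and very long gaps become uninformative.

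The problem for equal gaps goes back to Buchmann and Gr\"ubel \cite{BG03}, who treated positive jumps in a weighted norm. Nickl and Rei\ss{} \cite{NR12} proved a Donsker theorem away from the origin for a class of L\'evy processes, and Nickl and S\"ohl \cite{NS19} obtained a Bernstein--von Mises theorem in a periodic model. High-frequency Donsker theorems are due to Nickl, Rei\ss, S\"ohl and Trabs \cite{NRST16} and to B\"ucher and Vetter \cite{BV13}; the latter allow irregular grids whose mesh tends to zero. Coca \cite{C18b} estimates the L\'evy density at optimal rates in both regimes, for equal gaps. The closest work on unequal gaps that do not shrink is that of Kappus \cite{K18}, who assumes bounded gaps and estimates the L\'evy density from weighted empirical characteristic functions. We know of no earlier efficiency bound or efficient estimator of $N$ for such schemes.

Several of our tools have precedents. Minimum distance estimators of L\'evy measures were introduced by Neumann and Rei\ss{} \cite{NR09}. Reaching efficiency through a growing, regularised family of moment restrictions is an idea from econometrics \cite{Ch87,CF00}. Lemma \ref{lem:connect} is in the spirit of the quantitative idempotent theorem of Green and Sanders \cite{GS08}, and its induction resembles the argument that bounds the Littlestone dimension by the factorisation norm; see Goh and Hatami \cite{GH25}. The splitting in Lemma \ref{lem:product} is a quantitative form of a device used to differentiate convolution functionals \cite{GP93}. The likelihood expansion in Section \ref{sec:lower} is an instance of the preservation of local asymptotic normality under loss of information \cite{LY88}.

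Section \ref{sec:main} contains the notation, the estimators and the results. Section \ref{sec:proofs} begins with the auxiliary results and then proves the upper and lower bounds.

\section{Main results}\label{sec:main}

\subsection{Definitions and notation}

Let $\M$ be the Banach algebra of finite signed Borel measures on $\R$, with the total variation norm $\|\cdot\|$. Convolution is written as a product, so $\delta_0$ is the unit and $e^\mu=\sum_k\mu^k/k!$. We write $|\mu|$ for the variation of $\mu$, $\mu^\circ$ for its restriction to $\R\setminus\{0\}$, $\mu(f)=\int f\,d\mu$ and $\FT\mu(u)=\int e^{iux}\mu(dx)$. The measures of total mass zero form the subspace $\M_0$. The Kolmogorov norm is $\nK\mu=\sup_I|\mu(I)|$, where $I$ runs over all intervals, including points and unbounded intervals. It satisfies
\begin{equation}\label{eq:module}
\nK{\mu\sigma}\le\nK\mu\,\|\sigma\|.
\end{equation}
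Put $\psi=\nu-\lambda\delta_0$ and $P_t=e^{t\psi}$ for $t\in\R$. The increments $Z_i=X_{t_i}-X_{t_{i-1}}$ are independent, and $Y_i=Z_i-\gamma\Delta_i$ has law $P_{\Delta_i}$. The grid may change with $n$.

Let $G$ be either $\R$ or a known countable subgroup of $\R$. The model consists of all $\gamma\in\R$ and all non-zero finite measures $\nu$ on $\R\setminus\{0\}$ whose atoms lie in $G$. \emph{The choice $G=\R$ imposes no restriction on $\nu$.} A countable $G$ is included only to cover the total discrete mass, which is estimated in \cite{C18} for $G=\varepsilon\mathbb Z$. Set $q=\nu(G)$, $\boldsymbol q(x)=\nu(\{x\})$, $p=q/\lambda$, $\boldsymbol p=\boldsymbol q/\lambda$ and
\[
\vartheta=\vartheta(\nu)=(\lambda,q,p,\boldsymbol q,\boldsymbol p,N,F)\in\mathbb D:=\R^3\times\ell^\infty(\R)^4 .
\]
Let $\A$ consist of all intervals and one further index $G$, and let $\nA\cdot$ be the norm of $\ell^\infty(\A)$. The formulae
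\[
\lambda=-\psi(\{0\}),\quad q=\psi(G)+\lambda,\quad \boldsymbol q(x)=\psi(\{x\})\1_{x\ne0},\quad N(x)=\psi((-\infty,x])+\lambda\1_{x\ge0}
\]
express $\vartheta$ as $\Theta(\psi)$. The map $\Theta$ is continuously Fr\'echet differentiable on the open set $\{z\in\ell^\infty(\A):z(\{0\})<0\}$, and we define it to be zero elsewhere. Its derivative at $\psi$ is denoted by $\dot\Theta$.

Convergence in law, $\to^{\mathcal L}$, and the bounded Lipschitz distance $d_{BL}$ are as in \cite{VW96}, with outer expectations where necessary.

\subsection{Assumptions and estimators}\label{sec:est}

The following is assumed throughout, except in Corollary \ref{cor:rate}.

\medskip\noindent\textbf{Assumption.} There are numbers $r_n\to\infty$ and a measure $\Pi$ on $[0,\infty)$ such that the measures $\Pi_n=r_n^{-1}\sum_{i=1}^n\Delta_i\delta_{\Delta_i}$ satisfy
\[
\int e^{-st}\,\Pi_n(dt)\to\int e^{-st}\,\Pi(dt)<\infty\qquad\text{for every }s>0.
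\]

By the continuity theorem, $e^{-st}\Pi_n(dt)\to e^{-st}\Pi(dt)$ weakly for every $s>0$. The assumption only singles out a limit. Indeed, for $r_n=n$, and for $r_n=T_n$ when $T_n\to\infty$, Helly's theorem shows that every subsequence of an arbitrary scheme has a further subsequence along which it holds. Equal gaps give $\Pi=\Delta\delta_\Delta$ with $r_n=n$. A mesh tending to zero gives $\Pi=\delta_0$ with $r_n=T_n$. If the gaps are i.i.d.\ with any law $H$ and independent of $X$, then almost every realisation gives $\Pi(dt)=tH(dt)$ with $r_n=n$.

Put $w(t)=e^{-t^2}$, $w_i=w(\Delta_i)$ and $W=W_n=\sum_i\Delta_iw_i$, so that $W/r_n\to\Pi(w)$. For $a\in\R$ and $\mu\in\M_0$ define
\[
D_i(a,\mu)=\delta_{Z_i-a\Delta_i}\,e^{-\Delta_i\mu}-\delta_0,\qquad
\Psi(a,\mu)=\frac1W\sum_{i=1}^nw_iD_i(a,\mu).
\]
The random measures $D_i:=D_i(\gamma,\psi)$ have mean zero. We let $(\hat\gamma_n,\tilde\psi)$ minimise
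\begin{equation}\label{eq:criterion}
\nK{\Psi(a,\mu)}+W^{-5/9}\|\mu\|
\end{equation}
to within $W^{-5/9}$, over $a\in\R$ and finitely supported $\mu\in\M_0$. Any choice will do; a universally measurable one exists by \cite[Proposition 7.50]{BS78}. Write $\widetilde D_i=D_i(\hat\gamma_n,\tilde\psi)$.

The index $G$ is treated separately. We redefine $\tilde\psi(G)$ as the root $z$ of
\begin{equation}\label{eq:Groot}
\frac1W\sum_{i=1}^nw_i\big(\1_G(Z_i-\hat\gamma_n\Delta_i)\,e^{-z\Delta_i}-1\big)=0,
\end{equation}
or as zero if there is no root. We redefine $\widetilde D_i(G)$ as the expression in brackets at this value.

For the second step, choose integers $m=m_n\to\infty$ with $m_n=O(\log W_n)$, for instance $m_n=\lceil\log W_n\rceil$. Let $I_j=(-\infty,x_j]$, where $x_1,x_2,\dots$ enumerates the rationals, and put
\begin{equation}\label{eq:vk}
v_k(t)=(e^{-kt}-\omega_k)\,w(t),\qquad \omega_k=\frac1W\sum_{i=1}^n\Delta_iw_ie^{-k\Delta_i}.
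\end{equation}
Let $\tilde u_i\in\R^{m^2}$ have coordinates $v_k(\Delta_i)\widetilde D_i(I_j)$, $1\le j,k\le m$. Since $\sum_i\Delta_iv_k(\Delta_i)=0$, the sum of the $\tilde u_i$ is insensitive, to first order, to the error in $\tilde\psi$. We subtract a ridge regression on this sum: for $A\in\A$,
\begin{equation}\label{eq:final}
\hat\psi_n(A)=\tilde\psi(A)-\Big(\frac1W\sum_iw_i\widetilde D_i(A)\,\tilde u_i\Big)^{\!\top}
\Big(\frac1W\sum_i\tilde u_i\tilde u_i^\top+\frac1m\Id\Big)^{-1}\frac1W\sum_i\tilde u_i .
\end{equation}
Finally, $\hat\vartheta_n=\Theta(\hat\psi_n)$, and $\widehat N_n$ and $\widehat F_n$ are its last two components. For equal gaps the correction in \eqref{eq:final} vanishes. The estimator uses neither $r_n$ nor $\Pi$, nor a bound on $\lambda$. The minimisation in \eqref{eq:criterion} is not convex, and we make no claim about its computational cost.

When $\Pi\ne0$, let $d_n\to0$ be the bounded Lipschitz distance between the probability measures $w\Pi_n/\Pi_n(w)$ and $w\Pi/\Pi(w)$. To identify the limit in law, and for no other purpose, we also require
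\begin{equation}\label{eq:slow}
m_n=O(\log(1/d_n)).
\end{equation}
This can always be arranged, as the grid is known. It is void for equal gaps, where $d_n=0$, and it holds for $m_n=\lceil\log W_n\rceil$ whenever $d_n$ decays like a power of $W_n$.

\subsection{Central limit theorems}

\subsubsection{Marginal convergence of the estimators}

We begin with a statement that is uniform over the model.

\begin{prop}\label{prop:uniform}
Let $\Pi\ne0$ and $\Lambda<\infty$. Uniformly in $\gamma$ and in $\nu$ with $\lambda\le\Lambda$,
\[
\Pr(\hat\gamma_n=\gamma)\to1\qquad\text{and}\qquad d_{BL}\big(\sqrt{W_n}\,(\hat\psi_n-\psi),\,\mathbb B_{n,\nu}\big)\to0,
\]
where the $\mathbb B_{n,\nu}$ are tight centred Gaussian elements of $\ell^\infty(\A)$ with $\E\nA{\mathbb B_{n,\nu}}$ uniformly bounded.
\end{prop}

For $\rho\in\M_0$ define
\[
J_t(\rho)=t\int\Big(\frac{d(\rho P_t)}{dP_t}\Big)^2dP_t\quad(t>0),\qquad
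J_0(\rho)=\int\Big(\frac{d\rho^\circ}{d\nu}\Big)^2d\nu,
\]
with the value $\infty$ if the density does not exist. For $t>0$ we have $J_t(\rho)=t\sup_g\{2(\rho P_t)(g)-P_t(g^2)\}$ over bounded $g$, so $J_t(\rho)$ is measurable in $t$. For bounded Borel $f$ put
\begin{equation}\label{eq:Sigma}
\I(\rho)=\int J_t(\rho)\,\Pi(dt),\qquad \Sigma(f)=\sup_{\rho\in\M_0}\{2\rho(f)-\I(\rho)\}.
\end{equation}
If $\Pi\neq0$, then $\Sigma$ is a finite quadratic form, and there is a tight centred Gaussian element $\mathbb B$ of $\ell^\infty(\A)$ with $\operatorname{Var}\mathbb B(f)=\Sigma(f)$ for all $f$ in the linear span of $\{\1_A:A\in\A\}$; see Section \ref{sec:gauss}.

\begin{thm}\label{thm:NF}
Let $\Pi\ne0$ and assume \eqref{eq:slow}. For every $\gamma$ and $\nu$,
\[
\sqrt{r_n}\,(\widehat N_n-N)\to^{\mathcal L}\mathbb B^N\quad\text{and}\quad
\sqrt{r_n}\,(\widehat F_n-F)\to^{\mathcal L}\mathbb G^F\quad\text{in }\ell^\infty(\R),
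\]
where $\mathbb B^N(x)=\mathbb B(\1_{(-\infty,x]\setminus\{0\}})$ and $\mathbb G^F(x)=\lambda^{-1}\big(\mathbb B^N(x)-F(x)\,\mathbb B(\1_{\R\setminus\{0\}})\big)$.
\end{thm}

Together with the lower bound below, Proposition \ref{prop:uniform} characterises the schemes that allow the parametric rate.

\begin{cor}\label{cor:rate}
Take any sequence of grids with $T_n\to\infty$, and any $0<\Lambda<\infty$. There are estimators $\bar N_n$ for which $\sqrt{T_n}\,\|\bar N_n-N\|_\infty$ is bounded in probability, uniformly in $\gamma$ and in $\lambda\le\Lambda$, if and only if $\liminf_nW_n/T_n>0$.
\end{cor}

\subsubsection{Discussion of efficiency}

Let $f(0)=0$. For equal gaps and $r_n=n$, Lemma \ref{lem:dual} gives
\[
\Sigma(f)=\frac1{\Delta^2}\int\Big(\int f(y+x)\,P_{-\Delta}(dx)\Big)^2P_\Delta(dy),
\]
which is the variance in \cite{C18}. For $\Pi=\delta_0$ it gives $\Sigma(f)=\nu(f^2)$, as for continuous observation.

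For other schemes, a natural proposal is to estimate $\nu(f)$ separately for each gap length and to average the results. The leading term of such an estimator is $r_n^{-1}\sum_ia(\Delta_i)D_i(f)$ for a weight function $a$ with $\Pi(a)=1$. Write $C_t(f,f)$ for $t^{-1}\operatorname{Var}D_i(f)$ when $\Delta_i=t$. By the Cauchy--Schwarz inequality, the smallest limiting variance obtainable in this way is
\[
\Sigma_{\rm av}(f)=\Big(\int C_t(f,f)^{-1}\,\Pi(dt)\Big)^{-1}.
\]
The next lemma shows that $\Sigma_{\rm av}/\Sigma$ is unbounded. It concerns the estimation of $\lambda$ with standard exponential gaps.

\begin{lem}\label{lem:example}
If $\nu=\lambda\delta_1$, $\Pi(dt)=te^{-t}dt$ and $f=\1_{\R\setminus\{0\}}$, then $\Sigma(f)=\lambda+\lambda^2/2$ and $\Sigma_{\rm av}(f)>\lambda^3/3$.
\end{lem}

We use efficiency in the local minimax sense of H\'ajek \cite{H72}, with neighbourhoods in total variation. A \emph{loss} is a bounded, uniformly continuous function $L:\mathbb D\to[0,\infty)$ whose sublevel sets are convex, symmetric and closed in the topology of coordinatewise convergence. An example is $\min(\|z_F\|_\infty,1)$, where $z_F$ is the last component of $z$. Mass of $\Pi_n$ that escapes to infinity does not enter \eqref{eq:Sigma}. The reason is that every neighbourhood contains measures with rare, widely spread jumps, and one such jump conceals the rest of an increment. In smaller models, long gaps may well be informative.

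\subsubsection{Joint convergence of the estimators}

The following is our main result. Put $\mathbb L=\dot\Theta\mathbb B$. Its last two components are $\mathbb B^N$ and $\mathbb G^F$, so part (a) contains Theorem \ref{thm:NF}. Define the local minimax risk
\[
\mathcal R_n(L,\eta)=\inf_{\bar\vartheta}\ \sup_{\|\nu'-\nu\|\le\eta}\E_{0,\nu'}\,L\big(\sqrt{r_n}\,(\bar\vartheta-\vartheta(\nu'))\big).
\]
Here $\nu'$ ranges over the model, the infimum is over all estimators with measurable coordinates, and the drift is known to be zero.

\begin{thm}\label{thm:main}
Let $(\gamma,\nu)$ be any point of the model.
\begin{enumerate}
\item[(a)] If $\Pi\ne0$ and \eqref{eq:slow} holds, then $\Pr(\hat\gamma_n=\gamma)\to1$ and
\[
\sqrt{r_n}\,(\hat\vartheta_n-\vartheta)\to^{\mathcal L}\mathbb L\quad\text{in }\mathbb D.
\]
\item[(b)] If $\Pi\ne0$, then for every loss $L$ and every $\eta>0$,
\begin{equation}\label{eq:lower}
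\liminf_n\mathcal R_n(L,\eta)\ge\E L(\mathbb L).
\end{equation}
Whether or not \eqref{eq:slow} holds, $\hat\vartheta_n$ attains this bound:
\begin{equation}\label{eq:upper}
\lim_{\eta\downarrow0}\limsup_n\sup_{\gamma'\in\R,\ \|\nu'-\nu\|\le\eta}\E_{\gamma',\nu'}\,L\big(\sqrt{r_n}\,(\hat\vartheta_n-\vartheta(\nu'))\big)=\E L(\mathbb L).
\end{equation}
\item[(c)] If $\Pi=0$, then $\mathcal R_n(L,\eta)\to1$ for every $\eta>0$ and every loss $L(z)=\min(\|z_*\|/R,1)$, where $R>0$ and $z_*$ is the component corresponding to $\lambda$, $N$ or $F$.
\end{enumerate}
\end{thm}

For equal gaps and $G=\varepsilon\mathbb Z$, part (a) yields for our estimators the conclusions of both parts of \cite[Theorem 2.5]{C18}. It does so without continuity or moment conditions, and with the mass functions converging uniformly. In case (c) we do not determine which slower rates are attainable.

\section{Proofs}\label{sec:proofs}

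Until Section \ref{sec:lower} we assume $\Pi\ne0$. Multiplying $r_n$ by a constant, we may suppose that $\Pi(w)=1$, so $W/r_n\to1$. In Sections \ref{sec:stab}--\ref{sec:upper} we then replace $r_n$ by $W$, so that $\Pi_n(w)=1$ and $\Pi_n(v_k)=0$. By the Assumption,
\begin{equation}\label{eq:design}
\sup_n\int e^{Rt-t^2/2}\,\Pi_n(dt)<\infty\qquad\text{for every }R.
\end{equation}
We fix $\Lambda\ge1$ and suppose that $\lambda\le\Lambda$. Constants $C$ may depend on $\Lambda$, on the scheme, and on a bound $M\ge1$ for total variation norms, but not on $n$, $\gamma$ or $\nu$. All statements of the form $O_{\Pr}$ or ``with probability tending to one'' are uniform in $\gamma$ and $\nu$.

\subsection{Stability of the estimating equation}\label{sec:stab}

Write $[g]_U=(2U)^{-1}\int_{-U}^U|g|^2$. For $\mu\in\M$ and $U>0$,
\begin{equation}\label{eq:mean}
[\FT\mu]_U\le3\,\nK\mu\,\|\mu\|.
\end{equation}
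To see this, bound the uniform density on $[-U,U]$ by three times the $N(0,U^2)$ density. The integral of $|\FT\mu|^2$ against the latter is $\iint e^{-U^2(x-y)^2/2}\mu(dx)\mu(dy)$, and the kernel is, as a function of $x$, an average of indicators of intervals.

\begin{lem}\label{lem:connect}
Let $\mu\in\M_0$, $\|\mu\|\le M$, $f=\FT\mu$ and $\epsilon>0$. If $[f-f^2]_V\le\epsilon$ for all $0<V\le3U$, then $[f]_U\le C\epsilon$, where $C$ depends only on $M$.
\end{lem}

\begin{proof}
Let $B=\{\operatorname{Re}f>1/2\}$. Then $|f-\1_B|\le2|f-f^2|$. Fix $V\le U$ and let $\|\cdot\|_2$ be the norm of $L^2([-V,V],dv/2V)$. For $|u|\le2V$ put $f_u=f(u+\cdot)$ and $a_u=\1_B(u+\cdot)$. Then $\|f_u-a_u\|_2\le b_0:=\sqrt{12\epsilon}$. Put $b_k=10^kb_0$, and for a probability measure $\tau$ let
\[
\mathsf v(\tau)=\int(1-|\FT\tau|^2)\,d|\mu|\in[0,M].
\]
We claim that if $|u|,|u'|\le2V$ and $\|f_u-f_{u'}\|_2\ge b_k$, then the segment joining $u$ and $u'$ carries a probability measure $\tau$ with $\mathsf v(\tau)\ge k/(16M)$.

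This is trivial for $k=0$. Assume it for $k$, and let $\|f_u-f_{u'}\|_2\ge b_{k+1}$. Moving from $u$ towards $u'$, stop at the first point $s$ with $\|f_s-f_u\|_2=b_k$, which exists by continuity. The inductive hypothesis gives $\tau$ on the segment joining $u$ and $s$. The function $g=\int f_y\,\tau(dy)$ satisfies $\|g-a_u\|_2\le2b_k$. Define $\tau'$ and $g'$ in the same way, starting from $u'$. Since $\|a_u-a_{u'}\|_2\ge8b_k$,
\[
\|(g-g')-(a_u-a_{u'})\|_2\le\tfrac12\|a_u-a_{u'}\|_2 .
\]
The function $a_u-a_{u'}$ takes only the values $0$ and $\pm1$, so $\sup|g-g'|\ge1/2$. On the other hand,
\[
g(v)-g'(v)=\int e^{ivx}(\FT\tau-\FT\tau')(x)\,\mu(dx).
\]
The Cauchy--Schwarz inequality therefore gives $\int|\FT\tau-\FT\tau'|^2d|\mu|\ge1/(4M)$, and
\[
\mathsf v\Big(\frac{\tau+\tau'}2\Big)=\frac{\mathsf v(\tau)+\mathsf v(\tau')}2+\frac14\int|\FT\tau-\FT\tau'|^2d|\mu|\ge\frac{k+1}{16M}.
\]
This proves the claim. As $\mathsf v\le M$, its hypothesis fails for $k>16M^2$. Hence $\|a_u-a_0\|_2^2\le C_1\epsilon$ for $|u|\le2V$, with $C_1$ depending only on $M$.

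Let $\alpha(V)$ be the proportion of $[-V,V]$ occupied by $B$. Then
\[
2\alpha(V)(1-\alpha(V))=\frac1{4V^2}\iint_{[-V,V]^2}|\1_B(v')-\1_B(v)|^2\,dv\,dv'\le2C_1\epsilon .
\]
The function $\alpha$ is continuous on $(0,U]$, and it vanishes near zero because $f(0)=0$. If $C_1\epsilon<1/4$, it therefore stays below $1/2$. In every case $\alpha(U)\le4C_1\epsilon$, and $[f]_U\le2\alpha(U)+8\epsilon$.
\end{proof}

\begin{lem}\label{lem:idem}
If $\mu\in\M_0$ and $\|\mu\|\le M$, then $\nK\mu\le C\nK{\mu-\mu^2}$, where $C$ depends only on $M$.
\end{lem}

\begin{proof}
Let $\epsilon>\nK{\mu-\mu^2}$ and $\sigma=\mu^2$. Since $\mu=\sigma^2+(\mu-\mu^2)(\delta_0+\mu+\mu^2)$, it suffices to prove $\nK{\sigma^2}\le C\epsilon$. By \eqref{eq:mean} and Lemma \ref{lem:connect}, the average of $|\FT\sigma|$ over every interval $[-U,U]$ is at most $C\epsilon$.

Fix a smooth non-zero function $\phi$ with values in $[0,1]$ and support in $(0,1)$. Its Fourier transform is bounded by a multiple of $(1+u^2)^{-1}$, which is a mixture of uniform densities on symmetric intervals. Fourier inversion gives
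\begin{equation}\label{eq:bump}
\Big|\int\phi\big(\pm(x-c)/s\big)\,\sigma(dx)\Big|\le\beta:=C\epsilon\qquad(c\in\R,\ s>0).
\end{equation}
Fix $z\in\R$ and let $\sigma'$ be the image of $\sigma$ under $y\mapsto z-y$. It also satisfies \eqref{eq:bump}, and $\sigma^2((-\infty,z))=(\sigma\otimes\sigma')\{x<y\}$. With $c_\phi=\int_0^2(\phi*\phi)(v)\,dv/v\in(0,\infty)$, we have
\[
c_\phi\1_{x<y}=\int_0^\infty\!\!\int_\R\phi\Big(\frac{c-x}s\Big)\phi\Big(\frac{y-c}s\Big)\frac{dc\,ds}{s^2}.
\]
Put $\tau=|\sigma|+|\sigma'|$. By Fubini's theorem,
\[
c_\phi\,|\sigma^2((-\infty,z))|\le\iint\min\{\beta,\tau((c-s,c))\}\,\min\{\beta,\tau((c,c+s))\}\,\frac{dc\,ds}{s^2}.
\]
Take a Poisson point process on $\R$ with intensity measure $\tau/\beta$. As $\min(1,x)\le2(1-e^{-x})$, the product of the two minima is at most $4\beta^2$ times the probability that both $(c-s,c)$ and $(c,c+s)$ contain a point. If they do, and $c$ lies between consecutive points at distance $g$, then $s>g/2$. Each pair of consecutive points thus contributes at most $g\int_{g/2}^\infty s^{-2}ds=2$ to the measure of such $(c,s)$. The expected number of points is $\|\tau\|/\beta$, so the integral is at most $8\beta\|\tau\|\le16M^2\beta$. The measure of any interval is a limit of differences of measures of open half-lines, and the lemma follows.
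\end{proof}

Define
\[
\Upsilon(b,\sigma)=\frac1W\sum_iw_i\big(\delta_{b\Delta_i}e^{\Delta_i\sigma}-\delta_0\big),\qquad
\Phi(z)=\frac1W\sum_iw_i(e^{\Delta_iz}-1)=z+z^2H(z).
\]
The entire function $H$ has non-negative Taylor coefficients, and by \eqref{eq:design} $H(R)$ is bounded in $n$ for each $R>0$. Note that $\Upsilon(0,\sigma)=\Phi(\sigma)$ and $\FT\Upsilon(b,\sigma)(u)=\Phi(ibu+\FT\sigma(u))$.

\begin{prop}\label{prop:stab}
For every $M$ there is $c>0$, independent of $n$, such that for all $\sigma\in\M_0$ with $\|\sigma\|\le M$,
\[
\nK{\Phi(\sigma)}\ge c\,\nK\sigma\qquad\text{and}\qquad\nK{\Upsilon(b,\sigma)}\ge c\quad\text{for all }b\ne0.
\]
\end{prop}

\begin{proof}
The measure $\mu=-\sigma H(\sigma)$ lies in $\M_0$, has norm at most $C$, and satisfies
\begin{equation}\label{eq:algebra}
\mu-\mu^2=-H(\sigma)\Phi(\sigma),\qquad\sigma=\Phi(\sigma)+\sigma\mu .
\end{equation}
The first inequality follows from \eqref{eq:module} and Lemma \ref{lem:idem}.

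Now let $b\ne0$ and suppose that $\epsilon=\nK{\Upsilon(b,\sigma)}\le1$. The measure $\tau=W^{-1}\sum_iw_i(\delta_{b\Delta_i}-\delta_0)$ satisfies $\|\tau\|=2|\tau(\{0\})|$ and $\|\Upsilon(b,\sigma)-\tau\|\le\Phi(M)$. Hence $\|\Upsilon(b,\sigma)\|\le2+3\Phi(M)$, and \eqref{eq:mean} gives $[\FT\Upsilon(b,\sigma)]_V\le C\epsilon$ for all $V$.

Fix a real Schwartz function $\chi$ with $\FT\chi(u)=iu$ on $[-3,3]$. Put $U=2(M+1)/|b|$ and $\sigma'=\sigma+bU^2\chi(Ux)\,dx$. Then $\sigma'\in\M_0$, $\|\sigma'\|\le C$ and $\FT\sigma'(u)=ibu+\FT\sigma(u)$ on $[-3U,3U]$. On that interval, $\FT\Phi(\sigma')=\FT\Upsilon(b,\sigma)$. Apply \eqref{eq:algebra} to $\sigma'$ and $\mu'=-\sigma'H(\sigma')$. The first identity and Lemma \ref{lem:connect} give $[\FT\mu']_U\le C\epsilon$, and the second then gives $[\FT\sigma']_U\le C\epsilon$. But $|\FT\sigma'(u)|\ge1$ for $U/2\le|u|\le U$, so $C\epsilon\ge1/2$.
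\end{proof}

\subsection{Maximal inequalities}

Let $\kappa=\sum_{k\ge0}(4\Lambda)^{-k}|\psi|^k$, a positive measure of mass at most $2$. If $Y$ has law $P_t$, then $D=\delta_YP_{-t}-\delta_0$ equals $(\delta_Y-P_t)P_{-t}$. Also $\E|\delta_Y-P_t|\le2|P_t-\delta_0|\le2t|\psi|e^{t|\psi|}$ as measures. Therefore
\begin{equation}\label{eq:dom}
\|D\|\le2e^{2\Lambda t},\qquad\E|D|\le2t|\psi|e^{2t|\psi|}\le8\Lambda te^{8\Lambda t}\kappa .
\end{equation}

For $0<\varepsilon\le1$, cut the line at the quantiles of $\kappa$ to obtain a partition into at most $C/\varepsilon$ cells, each of which is a single point or an open interval of $\kappa$-measure at most $\varepsilon$. Choose a representative in each cell. For an interval $I$, let $\pi I$ be the union of the cells whose representatives lie in $I$, and put $\pi G=G$ and $(\pi z)(A)=z(\pi A)$. We call $\pi$ an \emph{$\varepsilon$-discretisation}. The symmetric difference of $I$ and $\pi I$ consists of at most two subintervals of open cells. On intervals, $\pi\mu$ is the measure obtained by moving the mass of each cell to its representative.

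\begin{lem}\label{lem:max}
Let $a_i$ be a measurable function of $Y_i$ with $|a_i|\le e^{-\Delta_i^2/2}$. Put $\mu_i=W^{-1/2}a_iD_i$ and $S=\sum_i(\mu_i-\E\mu_i)$. Then $\E S(G)^2\le C$,
\[
\E\sup_{b\in\R}\Big\|\sum_i\delta_{b\Delta_i}(\mu_i-\E\mu_i)\Big\|_K^4\le C,\qquad
\E\nK{S-\pi S}^4\le C(\varepsilon+W^{-1})
\]
for every $\varepsilon$-discretisation $\pi$.
\end{lem}

\begin{proof}
We first show that, for bounded independent random measures $\mu_i$,
\begin{equation}\label{eq:type2}
\E\sup_b\Big\|\sum_i\delta_{b\Delta_i}(\mu_i-\E\mu_i)\Big\|_K^4\le C\,\E\Big(\sum_i\|\mu_i\|^2\Big)^2 .
\end{equation}
The supremum may be restricted to rational $b$ and to intervals with rational endpoints, so it is measurable. Symmetrise with Rademacher signs $\epsilon_i$ and condition on the $\mu_i$. Draw independent points $V_i$ with laws $|\mu_i|/\|\mu_i\|$, and let $s_i=(d\mu_i/d|\mu_i|)(V_i)$. Then $\mu_i$ is the mean of $\|\mu_i\|s_i\delta_{V_i}$. By Jensen's inequality, it is enough to bound, for fixed $V_i$, the fourth moment of
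\[
\sup_{b,I}\Big|\sum_i\epsilon_is_i\|\mu_i\|\,\1_I(V_i+b\Delta_i)\Big| .
\]
The strips $\{(t,y):y+bt\in I\}$ form a Vapnik--\v Cervonenkis class, so their $L^2$ covering numbers are polynomial, uniformly over probability measures. Chaining for sub-Gaussian processes gives \eqref{eq:type2}; see \cite[Theorem 2.6.4 and Corollary 2.2.5]{VW96}.

For the measures in the lemma, \eqref{eq:design} and \eqref{eq:dom} give $\|\mu_i\|\le CW^{-1/2}$ and $\sum_i\E|\mu_i|\le CW^{1/2}\kappa$. The bound for $S(G)$ follows. Moreover, for every Borel set $B$,
\[
\E\Big(\sum_i|\mu_i|(B)^2\Big)^2\le\frac CW\,\E\Big(\sum_i|\mu_i|(B)\Big)^2\le C\big(\kappa(B)^2+W^{-1}\kappa(B)\big).
\]
Taking $B=\R$ proves the second bound. For the third, note that $\nK{S-\pi S}\le2\max_B\nK{S|_B}$, where $B$ runs over the open cells. Apply \eqref{eq:type2} to the restrictions $\mu_i|_B$ and sum over $B$.
\end{proof}

For a function $a$ with $|a|\le w$, put $\xi_j[a]=W^{-1}\sum_i\Delta_i^ja(\Delta_i)D_i$, and write $\xi=\xi_0[w]$.

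\begin{lem}\label{lem:product}
Given $M$ and $|a|\le w$, there is a random variable $\Xi[a]$ with $\E\,\Xi[a]\le CW^{-1/2}$ such that
\begin{gather}
\sum_{j\ge0}\frac{M^j}{j!}\sup_b\Big\|\frac1W\sum_i\Delta_i^ja(\Delta_i)\,\delta_{b\Delta_i}D_i\Big\|_K\le\Xi[a],\label{eq:p1}\\
\sum_{j\ge0}\frac{M^j}{j!}\nK{\sigma\,\xi_j[a]}\le\Xi[a]\,\big(W^{1/3}\nK\sigma+W^{-1/12}\|\sigma\|\big)\quad\text{for all }\sigma\in\M.\label{eq:p2}
\end{gather}
\end{lem}

\begin{proof}
As $t^j\le\sqrt{j!}\,e^{t^2/2}$, Lemma \ref{lem:max} applies to $S=\sqrt{W/j!}\;\xi_j[a]$. Take $\varepsilon=W^{-1/3}$. Then $\|\pi S\|\le CW^{1/3}\nK S$ and $\E\nK{S-\pi S}\le CW^{-1/12}$. By \eqref{eq:module},
\[
\nK{\sigma S}\le\nK\sigma\,\|\pi S\|+\|\sigma\|\,\nK{S-\pi S}.
\]
Now sum over $j$, using $\sum_jM^j/\sqrt{j!}<\infty$.
\end{proof}

\subsection{Linearisation of the first-step estimator}

\begin{prop}\label{prop:pilot}
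With probability tending to one, $\hat\gamma_n=\gamma$ and $\|\tilde\psi\|\le C$. Moreover,
\[
\nA{\tilde\psi-\psi-\xi}=O_{\Pr}(W^{-5/9}),\qquad
\max_{k\le m}\Big\|\frac1W\sum_iv_k(\Delta_i)(\widetilde D_i-D_i)\Big\|_K=O_{\Pr}(mW^{-5/9}).
\]
\end{prop}

\begin{proof}
From $D_i(\gamma-b,\psi-\sigma)=(\delta_0+D_i)\,\delta_{b\Delta_i}e^{\Delta_i\sigma}-\delta_0$ and \eqref{eq:p1} we obtain
\begin{equation}\label{eq:rough}
\nK{\Psi(\gamma-b,\psi-\sigma)-\Upsilon(b,\sigma)}\le\Xi[w]\qquad(b\in\R,\ \|\sigma\|\le M).
\end{equation}
For $b=0$ and $|a|\le w$, the same identity gives
\begin{equation}\label{eq:expand}
\frac1W\sum_ia(\Delta_i)D_i(\gamma,\psi-\sigma)=\sum_{j\ge1}\frac{\Pi_n(t^{j-1}a)}{j!}\,\sigma^j+\xi_0[a]+\sum_{j\ge1}\frac{\sigma^j\xi_j[a]}{j!}.
\end{equation}
When $a=w$, the first sum is $\Phi(\sigma)$. Call a random measure $\sigma$ \emph{small} if $\nK\sigma=O_{\Pr}(W^{-1/2})$ and $\|\sigma\|\le C$ with probability tending to one. If $\sigma$ is small, \eqref{eq:p2} shows that $\sigma\xi$ and the last sum in \eqref{eq:expand} are $O_{\Pr}(W^{-7/12})$ in the Kolmogorov norm.

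\emph{A comparison point.} By \eqref{eq:dom}, $W^{-1}\sum_iw_i\|D_i\|$ has mean at most $C$ and variance at most $C/W$. Together with \eqref{eq:p1}, this shows that $\xi$ is small. Taking $a=w$ and $\sigma=-\xi$ in \eqref{eq:expand}, the linear terms cancel and
\[
\nK{\Psi(\gamma,\psi+\xi)}=O_{\Pr}(W^{-7/12}).
\]
By discretisation, $\psi+\xi\in\M_0$ is a limit in the Kolmogorov norm of finitely supported elements of $\M_0$ with no larger total variation. On total variation balls, $\Psi(\gamma,\cdot)$ is continuous in the Kolmogorov norm by \eqref{eq:module}. So the infimum of \eqref{eq:criterion} is at most its value at $(\gamma,\psi+\xi)$. As $7/12>5/9$, with probability tending to one
\begin{equation}\label{eq:solves}
\|\tilde\psi\|\le C\qquad\text{and}\qquad\nK{\Psi(\hat\gamma_n,\tilde\psi)}\le CW^{-5/9}.
\end{equation}

\emph{The rate and the drift.} Put $\sigma=\psi-\tilde\psi$ and $b=\gamma-\hat\gamma_n$. By \eqref{eq:rough} and \eqref{eq:solves}, $\nK{\Upsilon(b,\sigma)}=O_{\Pr}(W^{-1/2})$. Proposition \ref{prop:stab} shows that $b=0$ with probability tending to one, and then that $\sigma$ is small.

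\emph{The expansion.} By \eqref{eq:expand} and \eqref{eq:solves}, $\nK{\Phi(\sigma)+\xi}=O_{\Pr}(W^{-5/9})$. The measure $\tau=\sigma+\xi$ is small. If $M$ bounds $\|\sigma\|$ and $\|\tau\|$, then for $j\ge2$
\[
\nK{\tau^j-\sigma^j}\le jM^{j-2}\max(\nK{\xi\sigma},\nK{\xi\tau}).
\]
It follows that $\nK{\Phi(\tau)-\Phi(\sigma)-\xi}=O_{\Pr}(W^{-7/12})$. A second application of Proposition \ref{prop:stab} gives $\nK\tau=O_{\Pr}(W^{-5/9})$, which is the first estimate on intervals.

We also obtain $\nK{\sigma^2}\le\nK{\sigma\tau}+\nK{\sigma\xi}=O_{\Pr}(W^{-5/9})$. Take $a=v_k$ in \eqref{eq:expand}. The term linear in $\sigma$ in the first sum vanishes because $\Pi_n(v_k)=0$. Since $\E\max_{k\le m}\Xi[v_k]\le CmW^{-1/2}$, the second estimate follows.

\emph{The index $G$.} The case $G=\R$ is trivial, so let $G$ be countable. Continuous measures form a closed ideal of $\M$. Hence the discrete part of $P_{-t}$ is the exponential of the discrete part of $-t\psi$; it is carried by $G$ and has mass $e^{-t\psi(G)}$. Consequently
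\[
D_i(G)=\1_G(Y_i)\,e^{-\Delta_i\psi(G)}-1.
\]
When $\hat\gamma_n=\gamma$, the left side of \eqref{eq:Groot} is a monotone function of $z$. At $z=\psi(G)$ its value is $\xi(G)$ and its derivative is $-1-\xi_1[w](G)$. Its second derivative is bounded by $C$ for $|z-\psi(G)|\le1$. Both $\xi(G)$ and $\xi_1[w](G)$ are $O_{\Pr}(W^{-1/2})$, so the root is $\psi(G)+\xi(G)+O_{\Pr}(W^{-1})$.
\end{proof}

\subsection{The limiting Gaussian processes}\label{sec:gauss}

Let $\mathsf m_t=P_t/t$ for $t>0$ and $\mathsf m_0=\nu$. For bounded Borel $f$ and $g$ put
\[
D_f(t,y)=\int f(y+x)\,P_{-t}(dx)-f(0),\qquad C_t(f,g)=\int D_f(t,y)D_g(t,y)\,\mathsf m_t(dy).
\]
Thus $D_i(f)=D_f(\Delta_i,Y_i)$ and $\E D_i(f)D_i(g)=\Delta_iC_{\Delta_i}(f,g)$. We identify sets with their indicators.

The measure $\E[(\delta_YP_{-t})\otimes(\delta_YP_{-t})]$ on $\R^2$ has Fourier transform $\exp\big(t\int(e^{iux}-1)(e^{ivx}-1)\,\nu(dx)\big)$. Therefore, for all $t\ge0$,
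\begin{equation}\label{eq:cov}
C_t(f,g)=\sum_{k\ge1}\frac{t^{k-1}}{k!}\,\mathsf Q^k(f\otimes g),\qquad
\mathsf Q=\int(\delta_x-\delta_0)\otimes(\delta_x-\delta_0)\,\nu(dx),
\end{equation}
where the powers are convolutions on $\R^2$ and $\|\mathsf Q\|\le4\Lambda$. In particular, uniformly over $|f|,|g|\le1$, the function $w(t)C_t(f,g)$ is bounded, Lipschitz in $t$, and Lipschitz in $\nu$ for the total variation norm.

Let $\mathcal H$ be the closed subspace of $L^2(\Pi(dt)\mathsf m_t(dy))$ formed by the functions $h$ with $P_t(h(t,\cdot))=0$ for $\Pi$-almost all $t>0$. Define $v_k$ as in \eqref{eq:vk}, but with $\omega_k=\int e^{-kt}w\,d\Pi$. Let $\mathcal T$ be the orthogonal complement in $\mathcal H$ of all the functions $v_kD_{I_j}$, and let $h_f$ be the projection of $wD_f$ onto $\mathcal T$.

\begin{lem}\label{lem:dual}
There is a linear map $h\mapsto\rho^h$ from $\mathcal T$ to $\M_0$ such that $\rho^h$ has its atoms in $G$,
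\[
\I(\rho^h)=\|h\|_{\mathcal H}^2\qquad\text{and}\qquad\rho^h(f)=\langle h,h_f\rangle_{\mathcal H}.
\]
Moreover, $\Sigma(f)=\|h_f\|_{\mathcal H}^2$.
\end{lem}

\begin{proof}
Let $h\in\mathcal T$ and $h_t=h(t,\cdot)$. For $\Pi$-almost every $t$ define
\[
\rho_t=t^{-1}(h_tP_t)P_{-t}\quad(t>0),\qquad\rho_0=h_0\nu-\nu(h_0)\delta_0 .
\]
These measures lie in $\M_0$ and have their atoms in $G$. They satisfy $J_t(\rho_t)=\mathsf m_t(h_t^2)$ and $\rho_t(f)=\mathsf m_t(h_tD_f(t,\cdot))$. Put $c_j=\int w(t)\rho_t(I_j)\,\Pi(dt)$. Orthogonality to $v_kD_{I_j}$ says that the finite signed measure $(\rho_t(I_j)-c_j)\,w(t)\,\Pi(dt)$ annihilates $e^{-kt}$ for $k\ge1$, and it does so for $k=0$ by the choice of $c_j$. By the Stone--Weierstrass theorem it is zero. The sets $I_j$ determine a finite measure, so $\rho_t$ equals a single measure $\rho^h$ for $\Pi$-almost all $t$. Integrating in $t$ gives $\I(\rho^h)=\|h\|_{\mathcal H}^2$ and $\rho^h(f)=\langle h,wD_f\rangle_{\mathcal H}=\langle h,h_f\rangle_{\mathcal H}$. Taking $h=h_f$ shows that $\Sigma(f)\ge\|h_f\|_{\mathcal H}^2$.

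Conversely, let $\I(\rho)<\infty$. Put $s_t=t\,d(\rho P_t)/dP_t$ for $t>0$ and $s_0=d\rho^\circ/d\nu$, whenever $J_t(\rho)<\infty$. Then $\mathsf m_t(s_t^2)=J_t(\rho)$ and $\mathsf m_t(s_tD_f(t,\cdot))=\rho(f)$ for every bounded $f$. Let $g$ be $wD_f$ minus a finite linear combination of the $v_kD_{I_j}$. Since $\Pi(w)=1$ and $\Pi(v_k)=0$,
\[
\rho(f)=\int\mathsf m_t(s_tg_t)\,\Pi(dt)\le\I(\rho)^{1/2}\|g\|_{\mathcal H}.
\]
The infimum of $\|g\|_{\mathcal H}$ is $\|h_f\|_{\mathcal H}$. Hence $2\rho(f)-\I(\rho)\le\|h_f\|_{\mathcal H}^2$.
\end{proof}

Let $u=(v_kD_{I_j})_{j,k\le m}$, let $\Gamma$ be its Gram matrix, and put
\[
c(f)=\langle wD_f,u\rangle_{\mathcal H}\in\R^{m^2},\qquad\beta(f)=(\Gamma+m^{-1}\Id)^{-1}c(f).
\]
Define the quadratic forms $\Sigma_0(f)=\|wD_f\|_{\mathcal H}^2$,
\[
\Sigma_m(f)=\|wD_f-\beta(f)^\top u\|_{\mathcal H}^2,\qquad
\Sigma_m^+(f)=\min_{\beta}\big\{\|wD_f-\beta^\top u\|_{\mathcal H}^2+|\beta|^2/m\big\}.
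\]
The minimum is attained at $\beta(f)$. By Lemma \ref{lem:dual},
\begin{equation}\label{eq:sandwich}
\Sigma\le\Sigma_m\le\Sigma_m^+\le\Sigma_0,\qquad\Sigma_m^+(f)\downarrow\Sigma(f)\quad\text{as }m\to\infty .
\end{equation}
The same definitions can be made with $\Pi_n$ in place of $\Pi$, in which case we add a subscript $n$. Call a non-negative quadratic form $Q$ on the span of $\{\1_A:A\in\A\}$ \emph{dominated by $\kappa$} if $Q(A)\le C\kappa(A)$ for all $A\in\A$. By \eqref{eq:dom} and \eqref{eq:design}, all the forms above are dominated by $\kappa$.

\begin{lem}\label{lem:gauss}
If $Q$ is dominated by $\kappa$, there is a tight centred Gaussian element $\mathbb X_Q$ of $\ell^\infty(\A)$ with variance form $Q$. It satisfies $\E\nA{\mathbb X_Q}\le C$ and $\E\nA{\mathbb X_Q-\pi\mathbb X_Q}\le C\varepsilon^{1/4}$ for every $\varepsilon$-discretisation $\pi$.

Suppose also that $Q_n$ is dominated by $\kappa_n$, with a constant independent of $n$, and that $\|\kappa_n-\kappa\|\to0$. If $Q_n\to Q$ pointwise, then $\mathbb X_{Q_n}\to^{\mathcal L}\mathbb X_Q$. If $\limsup_nQ_n\le Q$ pointwise, then $\limsup_n\E L(\dot\Theta\mathbb X_{Q_n})\le\E L(\dot\Theta\mathbb X_Q)$ for every loss $L$.
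\end{lem}

\begin{proof}
The function $\1_I-\1_{I'}$ is a signed sum of at most two indicators of intervals, so $Q(\1_I-\1_{I'})\le C\kappa(I\triangle I')$. In the semimetric $\kappa(I\triangle I')^{1/2}$, discretisation shows that the intervals have covering numbers $O(\delta^{-4})$. Dudley's entropy bound \cite[Corollary 2.2.8]{VW96} gives the first assertions, because $\kappa(I\triangle\pi I)\le2\varepsilon$.

An $\varepsilon$-discretisation for $\kappa$ is a $2\varepsilon$-discretisation for $\kappa_n$ when $n$ is large. So it suffices to prove the last two assertions for the finite-dimensional vectors $\pi\mathbb X_{Q_n}$. Convergence is then immediate. For the inequality, every subsequential limit of their covariance matrices is at most that of $\pi\mathbb X_Q$, and Anderson's lemma \cite[Lemma 3.11.4]{VW96} applies.
\end{proof}

We set $\mathbb B=\mathbb X_\Sigma$.

\subsection{Proof of Proposition \ref{prop:uniform} and of the upper bounds}\label{sec:upper}

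Let $u_i$ have coordinates $v_k(\Delta_i)D_i(I_j)$, and put $S=\sqrt W\xi$ and $\mathbf U=W^{-1/2}\sum_iu_i$. The process $S$ has variance form $\Sigma_{0,n}$. Also $\E\mathbf U\mathbf U^\top=\Gamma_n$ and $\E S(A)\mathbf U=c_n(A)$, and the entries of $\Gamma_n$ and $c_n(A)$ are bounded by $C$.

The first factor in the correction \eqref{eq:final} estimates $c_n(A)$, and the empirical matrix there estimates $\Gamma_n$. With probability tending to one, Proposition \ref{prop:pilot} and \eqref{eq:module} give
\[
\nA{\widetilde D_i-D_i}\le\Delta_ie^{C\Delta_i}\nA{\tilde\psi-\psi},\qquad\nA{\widetilde D_i}\le2e^{C\Delta_i}\qquad\text{for all }i.
\]
By \eqref{eq:design}, replacing $\widetilde D_i$ by $D_i$ changes all the entries of these two estimators by $O_{\Pr}(W^{-1/2})$, uniformly in $A$. After this replacement, each entry has expected error at most $CW^{-1/2}$, again with the supremum over $A$ inside the expectation. This is Lemma \ref{lem:max}, with $a_i$ a constant multiple of $w_iv_k(\Delta_i)D_i(I_j)$ or of $v_{k'}(\Delta_i)v_k(\Delta_i)D_i(I_j)$.

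There are at most $2m^4$ entries, the regularised inverses have operator norm at most $m$, and $m=O(\log W)$. Combining these facts with Proposition \ref{prop:pilot}, we find an absolute constant $K$ such that
\begin{equation}\label{eq:linear}
\big\|\sqrt W(\hat\psi_n-\psi)-(S-\beta_n^\top\mathbf U)\big\|_{\A}=O_{\Pr}(m^KW^{-1/18})=o_{\Pr}(1).
\end{equation}

Let $(\mathbb S,\mathbb U)$ be centred Gaussian with the covariance of $(S,\mathbf U)$. Then
\[
\mathbb B_{n,\nu}:=\mathbb S-\beta_n^\top\mathbb U
\]
has variance form $\Sigma_{m,n}$. We use Yurinskii's coupling \cite[Chapter 10, Theorem 10]{P02}. It states that a sum of independent centred vectors $\chi_i\in\R^k$ can be coupled with a centred Gaussian vector of the same covariance so that their distance exceeds $3\delta$ with probability at most $CB(1+|\log B|/k)$, where $B=k\delta^{-3}\sum_i\E|\chi_i|^3$.

Fix an $\varepsilon$-discretisation $\pi$. The vector $(\pi S,\mathbf U)$ has $k\le C\varepsilon^{-2}+m^2$ distinct coordinates. Each is a sum of independent terms bounded by $CW^{-1/2}$ and has variance at most $C$. Hence $\sum_i\E|\chi_i|^3\le Ck^{3/2}W^{-1/2}$, and the choice $\delta=W^{-1/7}$ gives $B\le Ck^{5/2}W^{-1/14}\to0$. As $\sup_A|\beta_n(A)|\le Cm^2$, we conclude that
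\[
d_{BL}\big(\pi S-\beta_n^\top\mathbf U,\ \pi\mathbb S-\beta_n^\top\mathbb U\big)\to0
\]
uniformly in $\nu$. By Lemmas \ref{lem:max} and \ref{lem:gauss}, removing $\pi$ costs at most $C(\varepsilon+W^{-1})^{1/4}$. Letting $\varepsilon\to0$ and using \eqref{eq:linear} proves Proposition \ref{prop:uniform}.

\medskip\noindent\emph{Proof of Theorem \ref{thm:main}(a).} Fix $\nu$, and fix $f$ in the span of the indicators. By \eqref{eq:cov}, the numbers $\omega_k$, $\Sigma_0(f)$ and the entries of $\Gamma$ and $c(f)$ are integrals against $w\Pi$ of bounded functions with Lipschitz constants $O(m)$. They therefore change by $O(md_n)$ when $\Pi$ is replaced by $\Pi_n$. It follows that $|\Sigma_{m,n}(f)-\Sigma_m(f)|=O(m^Kd_n)$ for some $K$, and this tends to zero by \eqref{eq:slow}. By \eqref{eq:sandwich}, $\Sigma_{m_n,n}(f)\to\Sigma(f)$. Lemma \ref{lem:gauss} and Proposition \ref{prop:uniform} give $\sqrt W(\hat\psi_n-\psi)\to^{\mathcal L}\mathbb B$. The delta method completes the proof, and with it that of Theorem \ref{thm:NF}.\qed

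\medskip\noindent\emph{Proof that the left side of \eqref{eq:upper} is at most $\E L(\mathbb L)$.} It suffices to bound the limit superior of the risk along arbitrary sequences $(\gamma_n,\nu_n)$ with $\|\nu_n-\nu\|\to0$. By Proposition \ref{prop:uniform} and the continuous differentiability of $\Theta$, this risk is $\E L(\dot\Theta\mathbb B_{n,\nu_n})+o(1)$.

Compute the forms with subscript $n$ at $\nu_n$. For a fixed integer $l$ and large $n$,
\[
\Sigma_{m_n,n}(f)\le\Sigma^+_{m_n,n}(f)\le\Sigma^+_{l,n}(f).
\]
The right side tends to $\Sigma_l^+(f)$ by \eqref{eq:cov}. Letting $l\to\infty$ in \eqref{eq:sandwich} gives $\limsup_n\Sigma_{m_n,n}(f)\le\Sigma(f)$. The measures $\kappa$ associated with $\nu_n$ converge in total variation to the one associated with $\nu$, so Lemma \ref{lem:gauss} gives the bound. The reverse inequality will follow from \eqref{eq:lower}.\qed

\subsection{Proof of the lower bounds}\label{sec:lower}

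We return to the normalisation $r_n$ and allow $\Pi=0$. We use the local asymptotic minimax theorem \cite[Theorem 3.11.5]{VW96} in the following form. Suppose that experiments indexed by $\theta\in\R^d$ have log-likelihood ratios $\theta^\top\zeta_n-|\theta|^2/2+o_{\Pr}(1)$, where $\zeta_n\to^{\mathcal L}\zeta\sim N(0,\Id)$ under $\theta=0$. Suppose also that $\sqrt{r_n}\,(\vartheta_n(\theta)-\vartheta_n(0))\to A\theta$ for a linear map $A:\R^d\to\mathbb D$. Then, for any estimators $\bar\vartheta_n$ and any loss $L$,
\[
\sup_{E\subset\R^d\text{ finite}}\liminf_n\max_{\theta\in E}\E_\theta L\big(\sqrt{r_n}\,(\bar\vartheta_n-\vartheta_n(\theta))\big)\ge\E L(A\zeta).
\]

\begin{lem}\label{lem:lam}
Let $\rho_1,\dots,\rho_d\in\M_0$ have their atoms in $G$, and put $\rho_\theta=\sum_j\theta_j\rho_j$. If $\I(\rho_\theta)\le|\theta|^2$ for all $\theta$, then $\liminf_n\mathcal R_n(L,\eta)\ge\E L(\dot\Theta\rho_\zeta)$ for every $\eta>0$ and every loss $L$.
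\end{lem}

\begin{proof}
\emph{Making the directions admissible.} Fix $\epsilon>0$ and put
\[
\nu'=\nu+\epsilon\sum_j|\rho_j^\circ|,\qquad g=\frac{d\rho_\theta^\circ}{d\nu'},\qquad\nu'_\theta=(1+r_n^{-1/2}g)\,\nu'.
\]
The function $g$ is bounded, so for large $n$ the measures $\nu'_\theta$, $|\theta|\le1/\epsilon$, belong to the model. Let $P'_t$ and $J'_t$ be computed at $\nu'$. The law $P'_t$ is the convolution of $P_t$ with a probability measure, so Jensen's inequality gives $J'_t\le J_t$ for $t>0$. Also $J_0'\le J_0$, because $\nu'\ge\nu$.

Consider the process with L\'evy measure $\nu'$ and no drift on $[0,t]$, and let $Y$ be its terminal value. Taking the product and the sum over its jumps $x$, define
\[
\mathsf L=e^{-t\nu'(g)/\sqrt{r_n}}\prod\big(1+g(x)/\sqrt{r_n}\big),\qquad\mathsf S=\sum g(x)-t\nu'(g).
\]
The likelihood ratio of $Y$ under $\nu'_\theta$ is $\E[\mathsf L\mid Y]$. With $a=t\nu'(g^2)/r_n$, the moment formulae for Poisson processes give $\E\mathsf L=1$, $\E\mathsf S=0$ and
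\[
\E\mathsf S^2=t\nu'(g^2),\qquad\E\mathsf S^4=t\nu'(g^4)+3t^2\nu'(g^2)^2,\qquad
\E\big(\mathsf L-1-\mathsf S/\sqrt{r_n}\big)^2=e^a-1-a .
\]
For bounded $f$, Mecke's formula gives $\E\,\mathsf Sf(Y)=t(\rho_\theta P'_t)(f)$. Hence $\E[\mathsf S\mid Y]=t\,(d(\rho_\theta P'_t)/dP'_t)(Y)$, and this has second moment $tJ'_t(\rho_\theta)$. In particular $J'_t(\rho_\theta)\le\nu'(g^2)=J'_0(\rho_\theta)$.

The measures $P'_t$ and $\rho_\theta P'_t$ are continuous in $t$ in total variation, so the law of $\E[\mathsf S\mid Y]$ is weakly continuous in $t>0$. Its fourth moment is locally bounded, so its second moment is continuous. Thus $t\mapsto J'_t(\rho_\theta)$ is bounded and upper semicontinuous on $[0,\infty)$.

\emph{An experiment with erasures.} Generate $Y_1,\dots,Y_n$ under $\nu'_\theta$ and, independently, erase $Y_i$ with probability $1-e^{-\epsilon\Delta_i}$. The likelihood ratio of the $i$th observation is $1+r_n^{-1/2}\theta^\top s_i+R_i$. Here $s_i$ and $R_i$ are centred and vanish upon erasure, and $\theta^\top s_i$ is otherwise the conditional expectation of $\mathsf S$. By the moment formulae and the Assumption, uniformly in $|\theta|\le1/\epsilon$,
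\begin{equation}\label{eq:lan}
\sum_i\E R_i^2+r_n^{-2}\sum_i\E|s_i|^4\to0 .
\end{equation}
The matrices $\mathsf J_n=r_n^{-1}\sum_i\E s_is_i^\top$ satisfy, by the portmanteau theorem,
\[
\limsup_n\theta^\top\mathsf J_n\theta=\limsup_n\int e^{-\epsilon t}J'_t(\rho_\theta)\,\Pi_n(dt)\le\I(\rho_\theta)\le|\theta|^2 .
\]
Now let $\epsilon=\epsilon_n\to0$ so slowly that the measures $\nu'_\theta$ with $|\theta|\le1/\epsilon_n$ remain in the model, \eqref{eq:lan} still holds, and $\mathsf J_n\le(1+o(1))\Id$. Add an independent observation with law $N(\mathsf E_n\theta,\mathsf E_n)$, where $\mathsf E_n$ is the positive part of $\Id-\mathsf J_n$. A second-order expansion of the logarithm and Lyapunov's theorem show that the enlarged experiment has log-likelihood ratios $\theta^\top\zeta_n-|\theta|^2/2+o_{\Pr}(1)$, with $\zeta_n\to^{\mathcal L}N(0,\Id)$.

\emph{Realising the erasures within the model.} Let $\mathsf U_H$ be the uniform law on $(0,H)$, and put $\nu_{n,\theta}=\nu'_\theta+\epsilon_n\mathsf U_H$. If $P^\theta_t$ is the law of an increment of length $t$ under $\nu'_\theta$, then its law under $\nu_{n,\theta}$ is
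\[
e^{-\epsilon_nt}P^\theta_t+(1-e^{-\epsilon_nt})\,P^\theta_t\,\mathsf U_H\mathsf V_{t,H},
\]
where $\mathsf V_{t,H}$ is a probability measure that does not depend on $\theta$. We have
\[
\|P^\theta_t\mathsf U_H-\mathsf U_H\|\le2\int\min(1,|x|/H)\,P_t^\theta(dx).
\]
For fixed $n$ and $t$, this tends to zero as $H\to\infty$, uniformly in $|\theta|\le1/\epsilon_n$, by tightness. In the experiment with erasures, replace each erased observation by an independent draw from $\mathsf U_H\mathsf V_{\Delta_i,H}$. If $H=H_n$ is large enough, the resulting sample is within $1/n$ in total variation of a sample generated under $\nu_{n,\theta}$, for all $|\theta|\le1/\epsilon_n$. Hence any estimator in the original problem yields one in the enlarged experiment, with independent auxiliary variables adjoined, whose risk differs by $o(1)$.

Finally, for fixed $\theta$ we have $\|\nu_{n,\theta}-\nu\|\to0$, and continuous differentiability gives
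\[
\sqrt{r_n}\,\big(\vartheta(\nu_{n,\theta})-\vartheta(\nu_{n,0})\big)\to\dot\Theta\rho_\theta .
\]
The minimax theorem, applied to estimators that attain $\mathcal R_n(L,\eta)$ up to $o(1)$, proves the lemma.
\end{proof}

To prove \eqref{eq:lower}, take an orthonormal basis $h_1,h_2,\dots$ of the separable space $\mathcal T$ and put $\rho_j=\rho^{h_j}$. By Lemma \ref{lem:dual}, the first $d$ of these measures satisfy the hypotheses of Lemma \ref{lem:lam}. The Gaussian process $\rho_\zeta$ has variance form $\sum_{j\le d}\langle h_j,h_f\rangle_{\mathcal H}^2$, which increases to $\Sigma(f)$ as $d$ increases to the dimension of $\mathcal T$. By Lemma \ref{lem:gauss}, $\E L(\dot\Theta\rho_\zeta)\to\E L(\mathbb L)$. This completes the proof of Theorem \ref{thm:main}(b).

For part (c), note that $\I$ vanishes identically. Take $d=1$ and $\rho_1=K(\mu-\delta_0)$, where $\mu$ is a continuous probability measure whose distribution function is not $F$. The components of $\dot\Theta\rho_1$ corresponding to $\lambda$, $N$ and $F$ are non-zero and proportional to $K$. Apply Lemma \ref{lem:lam} and let $K\to\infty$.\qed

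\subsection{Proof of Corollary \ref{cor:rate} and Lemma \ref{lem:example}}

For the corollary take $r_n=T_n$ and $m_n=\lceil\log W_n\rceil$. Every subsequence has a further subsequence along which the Assumption holds, and along it $W_n/T_n\to\Pi(w)$. If $\liminf_nW_n/T_n>0$, every such limit $\Pi$ is non-zero. Proposition \ref{prop:uniform} then shows that
\[
\bar N_n(x)=\hat\psi_n((-\infty,x])-\hat\psi_n(\{0\})\1_{x\ge0}
\]
has the required property along each such subsequence, and hence along the whole sequence. Otherwise $\Pi=0$ along some subsequence. Theorem \ref{thm:main}(c), applied to a ball contained in $\{\lambda\le\Lambda\}$ and with $R$ large, excludes uniform boundedness in probability.\qed

\medskip
For Lemma \ref{lem:example}, $P_t$ is the Poisson law with mean $\lambda t$. The densities of $(\delta_1-\delta_0)^kP_t$ with respect to $P_t$ are the Charlier polynomials. They form an orthogonal basis of $L^2(P_t)$, with squared norms $k!/(\lambda t)^k$. If $J_t(\rho)<\infty$, expanding the density of $\rho P_t$ in this basis gives
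\[
\rho=\sum_{k\ge1}c_k(\delta_1-\delta_0)^k,\qquad J_t(\rho)=\sum_{k\ge1}c_k^2\,k!\,\lambda^{-k}t^{1-k}.
\]
The $c_k$ do not depend on $t$, since they are the Taylor coefficients at $1$ of the entire generating function of $\rho$. The integral $\int t^{1-k}\,\Pi(dt)$ equals $1$ for $k=1,2$ and is infinite for $k\ge3$. So $\I(\rho)<\infty$ forces $c_k=0$ for $k\ge3$, and
\[
\Sigma(f)=\sup_{c_1,c_2}\Big\{2(c_1-c_2)-\frac{c_1^2}\lambda-\frac{2c_2^2}{\lambda^2}\Big\}=\lambda+\frac{\lambda^2}2 .
\]
Next, $D_f(t,y)=1-e^{\lambda t}\1_{y=0}$ for $y=0,1,2,\dots$, so $C_t(f,f)=(e^{\lambda t}-1)/t$. Hence
\[
\frac1{\Sigma_{\rm av}(f)}=\int_0^\infty\frac{t^2e^{-t}}{e^{\lambda t}-1}\,dt=\sum_{j\ge1}\frac2{(1+j\lambda)^3}<\frac3{\lambda^3},
\]
which proves the lemma.\qed

\begin{thebibliography}{99}

\bibitem{BS78} D.~P. Bertsekas and S.~E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

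\bibitem{BV13} A. B\"ucher and M. Vetter. Nonparametric inference on L\'evy measures and copulas. \emph{Ann. Statist.} 41 (2013), 1485--1515.

\bibitem{BG03} B. Buchmann and R. Gr\"ubel. Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31 (2003), 1054--1074.

\bibitem{CF00} M. Carrasco and J.-P. Florens. Generalization of GMM to a continuum of moment conditions. \emph{Econometric Theory} 16 (2000), 797--834.

\bibitem{Ch87} G. Chamberlain. Asymptotic efficiency in estimation with conditional moment restrictions. \emph{J. Econometrics} 34 (1987), 305--334.

\bibitem{C18} A.~J. Coca. Efficient nonparametric inference for discretely observed compound Poisson processes. \emph{Probab. Theory Related Fields} 170 (2018), 475--523. arXiv:1512.08472.

\bibitem{C18b} A.~J. Coca. Adaptive nonparametric estimation for compound Poisson processes robust to the discrete-observation scheme. arXiv:1803.09849, 2018.

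\bibitem{GH25} M.~K. Goh and H. Hatami. Block complexity and idempotent Schur multipliers. arXiv:2506.21752, 2025.

\bibitem{GS08} B. Green and T. Sanders. A quantitative version of the idempotent theorem in harmonic analysis. \emph{Ann. of Math.} 168 (2008), 1025--1054.

\bibitem{GP93} R. Gr\"ubel and S.~M. Pitts. Nonparametric estimation in renewal theory I: the empirical renewal function. \emph{Ann. Statist.} 21 (1993), 1431--1451.

\bibitem{H72} J. H\'ajek. Local asymptotic minimax and admissibility in estimation. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.}, vol.~1 (1972), 175--194.

\bibitem{K18} J. Kappus. Nonparametric estimation for irregularly sampled L\'evy processes. \emph{Stat. Inference Stoch. Process.} 21 (2018), 141--167. arXiv:1511.05780.

\bibitem{LY88} L. Le Cam and G.~L. Yang. On the preservation of local asymptotic normality under information loss. \emph{Ann. Statist.} 16 (1988), 483--520.

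\bibitem{NR09} M.~H. Neumann and M. Rei\ss. Nonparametric estimation for L\'evy processes from low-frequency observations. \emph{Bernoulli} 15 (2009), 223--248.

\bibitem{NR12} R. Nickl and M. Rei\ss. A Donsker theorem for L\'evy measures. \emph{J. Funct. Anal.} 263 (2012), 3306--3332.

\bibitem{NRST16} R. Nickl, M. Rei\ss, J. S\"ohl and M. Trabs. High-frequency Donsker theorems for L\'evy measures. \emph{Probab. Theory Related Fields} 164 (2016), 61--108.

\bibitem{NS19} R. Nickl and J. S\"ohl. Bernstein--von Mises theorems for statistical inverse problems II: compound Poisson processes. \emph{Electron. J. Stat.} 13 (2019), 3513--3571.

\bibitem{P02} D. Pollard. \emph{A User's Guide to Measure Theoretic Probability}. Cambridge University Press, 2002.

\bibitem{T15} M. Trabs. Information bounds for inverse problems with application to deconvolution and L\'evy models. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 51 (2015), 1620--1650.

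\bibitem{VW96} A.~W. van der Vaart and J.~A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer, 1996.

\end{thebibliography}

\end{document}
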